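\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathfrak r}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\begin{center}
{\Large\bf Super 0-branes on $AdS_2$ coset superspaces:\\[6pt]
classification and a quadratic $\kappa$-gauge for all charges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\centerline{\bf Abstract}
\vspace{3mm}

We classify the super 0-branes on coset superspaces $AdS_2\times X$ of the
simple one-dimensional superconformal groups whose $\kappa$-symmetry removes
half of the fermions. The space $X$ must be a point or a round sphere of
dimension at most seven. The list includes branes on $AdS_2\times S^k$,
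$k=4,5,6,7$, with supergroups $OSp(4^*|4)$, $SU(1,1|4)$, $F(4)$ and $OSp(8|2)$,
and an infinite series on $AdS_2\times S^2$. For all these models we find the
action in Killing gauge and prove that this gauge fails only on static
worldlines. For the $N=4$ brane on $AdS_2\times S^2$ it is the only constant
gauge that is admissible everywhere when the magnetic charge is nonzero, and no
constant gauge is admissible everywhere when that charge vanishes. We then
construct a gauge, depending on the conserved charges, which is admissible on
every worldline of every model. After a field redefinition, the first-order
action in this gauge is exactly quadratic in the fermions.

\newpage

Actions for branes in $AdS\times S$ superspaces are built from the Cartan forms
of a supercoset~\cite{MT,KRR}, and they are hard to use until $\kappa$-symmetry
has been fixed. The most economical choice is the Killing, or supersolvable,
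gauge~\cite{K,DF}, in which the Cartan forms are at most quadratic in the
fermions. Its drawback, noticed in~\cite{PST}, is that it cannot be imposed on
a static brane. Kreuzer and Zhou~\cite{KZ} examined this conflict for the
0-brane of~\cite{Z} on $AdS_2\times S^2$, whose mass and electric and magnetic
charges obey $m^2=A^2+B^2$. They found the action in Killing gauge and concluded
that the gauge can be used if $B\neq0$, because the static solution then
disappears. They left the case $B=0$ unresolved and asked whether more general
0-brane actions exist on the same space.

Later work grew out of the link between such particles and superconformal
mechanics \cite{CDK,BGIK,G}. Below, $N$ is the number of real Poincar\'e
supercharges, so the brane of~\cite{Z} has $N=4$. In~\cite{AGKZ} a
$\kappa$-symmetric $PSU(1,1|2)$ particle of fixed angular momentum was obtained
from an action linear in the Cartan forms. Chernyavsky constructed 0-branes for
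$D(2,1;\alpha)$ on $AdS_2\times S^2$~\cite{C1}, for $SU(1,1|n)$ on
$AdS_2$~\cite{C2}, and for $OSp(4|2)$ on $AdS_2\times S^3$~\cite{C3}. His gauge
is compatible with static solutions, but for $PSU(1,1|2)$, and for generic
$\alpha$, it leaves quartic terms in the Cartan forms. Attempts to include
angular variables for $N>4$ lost most of the $\kappa$-symmetry, both on
$AdS_2\times\C P^{n-1}$~\cite{C2} and on $AdS_2\times S^{N-1}$~\cite{C3}. A
related obstruction was met in the Hamiltonian approach~\cite{GL}. Superconformal
mechanics with $N=8$ is known from other methods~\cite{BIKL,KT,KN}, but to our
knowledge no brane with $N>4$, angular variables and full $\kappa$-symmetry has
been given.

In this paper we settle the existence question and the gauge-fixing question
for all the simple superconformal algebras $\g$ with compact R-symmetry. We allow
any homogeneous space $X$ of the R-symmetry group, any invariant metric on it,
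and the Wess--Zumino terms in (\ref{action}) below. Our first result is that
$\kappa$-symmetry removes half of the fermions if and only if $m^2=A^2+B^2$ and,
up to coverings, the model appears in the following table. Here $\rho$ is the
radius of the round sphere $X$ in units of the $AdS_2$ radius.
\begin{equation}\label{table}
\begin{array}{c|l|c|c|c}
X&\g&N&\rho&B\\ \hline
\text{point}&su(1,1|n),\ n\ne2&2n&&\text{arbitrary}\\
\text{point}&\text{all others}&&&0\\
S^1&su(1,1|n),\ n\neq2&2n&&0\\
S^2&psu(1,1|2);\ D(2,1;\alpha);\ osp(4^*|2n)&4;\ 4;\ 4n&1;\ 1/|\alpha|;\ 1
&\text{arbitrary}\\
S^3&psu(1,1|2);\ D(2,1;\alpha);\ osp(4^*|2n)&4;\ 4;\ 4n&2;\ 2/|\alpha|;\ 2&0\\
S^4&osp(4^*|4)&8&1&0\\
S^5&su(1,1|4)&8&2&0\\
S^6&F(4)&8&3&0\\
S^7&osp(8|2)&8&4&0
\end{array}
\end{equation}
Second, we obtain the Killing gauge action of every model in the table. The
gauge is admissible exactly where the Poincar\'e energy is nonzero, and hence on
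all of phase space if and only if $B\ne0$. Third, for $N=4$ on $AdS_2\times S^2$
we compare all gauges that are constant in the Killing spinor frame. For
$B\neq0$ only the Killing gauge and its $SL(2,\R)$ images are admissible
everywhere, and for $B=0$ none is. Fourth, we remove the restriction $B\ne0$
of~\cite{KZ} while keeping a quadratic action. For every model in the table there
is a charge-dependent gauge, admissible everywhere, in which the first-order
action can be brought to the bosonic one plus a single term $\psi\cdot\dot\psi$.
All these statements are classical and hold to all orders in the fermions.

We begin with the algebras. Their even part is $sl(2,\R)\oplus\rr$, and their odd
part consists of two copies $Q_u,S_u$ of a Euclidean space $V=\R^N$ on which
$\rr\subset so(V)$ acts. The list is~\cite{Kac,VP}
\begin{equation}\label{list}
\begin{array}{l|l|l}
\g&\rr&V\\ \hline
osp(N|2)&so(N)&\R^N\\
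psu(1,1|2)&su(2)&\C^2\\
su(1,1|n),\ n\geq3&u(n)&\C^n\\
D(2,1;\alpha),\ \alpha\neq0,-1&sp(1)\oplus sp(1)&\HH\\
osp(4^*|2n),\ n\geq2&sp(1)\oplus sp(n)&\HH^n\\
G(3)&g_2&\R^7\\
F(4)&spin(7)&\R^8
\end{array}
\end{equation}
Here $su(1,1|1)=osp(2|2)$, and we count $osp(4|2)$ and $osp(4^*|2)$ among the
$D(2,1;\alpha)$. For $u,v\in V$ and $x\in\rr$ the brackets are
\begin{gather}
[D,H]=H,\qquad[D,K]=-K,\qquad[K,H]=2D,\qquad[K,Q_u]=S_u,\qquad[H,S_u]=-Q_u,
\nonumber\\
[D,Q_u]=\tfrac12Q_u,\qquad[D,S_u]=-\tfrac12S_u,\qquad
[x,Q_u]=Q_{xu},\qquad[x,S_u]=S_{xu},\label{alg}\\
\{Q_u,Q_v\}=2(u\cdot v)H,\quad\{S_u,S_v\}=2(u\cdot v)K,\quad
\{Q_u,S_v\}=2(u\cdot v)D+2T(u,v),\nonumber
\end{gather}
with $T(u,v)=-T(v,u)\in\rr$. Each algebra has a nondegenerate invariant bilinear
form~\cite{Kac}. Its restriction $\beta$ to $\rr$ is nondegenerate, and
invariance allows us to normalize it so that
\begin{equation}\label{beta}
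\beta(x,T(u,v))=u\cdot xv .
\end{equation}
On each minimal ideal $\rr_i$ of $\rr$, which is either simple or the
one-dimensional centre, we have $\beta(x,y)=c_i\,\tr_V(xy)$ with $c_i\ne0$. Different
ideals are orthogonal for both forms.

We identify $\Theta=\theta\cdot Q+\eta\cdot S$ with the anticommuting vector
$(\theta,\eta)\in V\oplus V$, and we absorb factors of $i$ into the conjugation
rule for Grassmann numbers. A covector $\nu$ on the even part of $\g$ is
extended by zero to the odd part. If $\nu=\beta(J,\cdot)$ on $\rr$, then
(\ref{alg}) and (\ref{beta}) give
\begin{equation}\label{hat}
\nu([\Theta,\Theta'])=-2\,\Theta\cdot\hat\nu\,\Theta',\qquad
\hat\nu=\begin{pmatrix}\nu(H)&\nu(D)+J\\ \nu(D)-J&\nu(K)\end{pmatrix}.
\end{equation}
The matrix $\hat\nu$ is symmetric, since $J$ is antisymmetric.

Now let $X$ be a homogeneous space of the R-symmetry group with isotropy algebra
$\hh\subset\rr$. Consider the supercoset with isotropy algebra $\R D\oplus\hh$,
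and write $L=g^{-1}\dot g$. The 0-brane action is
\begin{equation}\label{action}
I=-\int dt\left[m\sqrt{4L^HL^K-\|L^\rr\|^2}+A\,L^D+\beta(b,L^\rr)\right],
\qquad m>0,
\end{equation}
where $\|\cdot\|$ is any invariant metric on $\rr/\hh$ and $b\in\rr$ commutes
with $\hh$. The last two terms are the Wess--Zumino terms. They change by total
derivatives under the local isotropy group. The actions of
\cite{Z,C1,C2} are of this form.

Let $\mm\subset\rr$ be the $\beta$-orthogonal space to $\hh$. It is dual to
$\rr/\hh$, and we write $|p|$ for the dual norm of $p\in\mm$. The first-order
form of (\ref{action}) is
\begin{equation}\label{first}
I=-\int dt\,\mu(L),\qquad
\mu(L)=p_+L^H+p_-L^K+A\,L^D+\beta(b+p,L^\rr),
\end{equation}
where the momenta lie on the mass shell
\begin{equation}\label{shell}
p_+p_-=m^2+|p|^2,\qquad p_\pm>0,\qquad p\in\mm .
\end{equation}
Eliminating them returns (\ref{action}), and every point of (\ref{shell})
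corresponds to a timelike velocity.

A $\kappa$-transformation is a local right translation $g\to ge^\epsilon$ with
odd $\epsilon$~\cite{McA}. At fixed $\mu$ it changes the Lagrangian
(\ref{first}) by $-\mu([L,\epsilon])$ to first order. By (\ref{hat}) it is
therefore a symmetry exactly when $\hat\mu\epsilon=0$, as in~\cite{AGKZ}. In that
case $\mu([\epsilon,\cdot])=0$, so the finite transformation is a symmetry too.
For $\epsilon=(u,v)$ we solve the first row of $\hat\mu\epsilon=0$ and insert
the result in the second:
\begin{equation}\label{kappa}
u=-\frac{(A+b+p)\,v}{p_+},\qquad
\left[m^2-A^2+|p|^2+(b+p)^2\right]v=0 .
\end{equation}
There are thus at most $N$ parameters. There are $N$ of them, for all
velocities, if and only if the matrix in square brackets vanishes for all
$p\in\mm$. Separating powers of $p$ gives\footnote{For $psu(1,1|2)$ there are
further Wess--Zumino terms, associated with its central extensions. They add to
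$b$ a matrix commuting with $\rr$, which the second condition in (\ref{cliff})
forces to vanish unless $X$ is a point.}
\begin{equation}\label{cliff}
p^2=-|p|^2,\qquad bp+pb=0,\qquad b^2=-B^2,\qquad m^2=A^2+B^2 .
\end{equation}
The third equation defines $B$, which is real because $b$ is antisymmetric. The
first says that an orthonormal basis $\gamma_1,\dots,\gamma_k$ of $\mm$, with
$k=\dim X$, satisfies $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$ on $V$.

Let us solve (\ref{cliff}). If $k=0$, then $b$ lies in the centre of $\rr$, which
gives the first two rows of (\ref{table}). For $k\geq1$ we first show that $\mm$
lies in a single minimal ideal $\rr'$. Only two families in (\ref{list}) have more
than one such ideal.

For $\rr=sp(1)\oplus sp(n)$ with $n\geq1$, write $p=x+y$ accordingly. Both
$p^2=x^2+2xy+y^2$ and $x^2$ are multiples of the identity, and $y$ commutes with
$sp(1)$. Hence $[x',x]\,y=0$ for all $x'\in sp(1)$. Nonzero elements of $sp(1)$
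are invertible, so $x=0$ or $y=0$. The linear space $\mm$ thus lies in the union
of the two ideals, and therefore in one of them.

For $\rr=u(n)$ and $k\geq2$, each $\gamma_i$ anticommutes with an invertible
complex matrix. Its complex trace then vanishes, and $\mm\subset su(n)$. For
$k=1$, the line orthogonal to $\hh$ in the trace form is a one-dimensional
orthogonal representation of $\hh$, so it commutes with $\hh$. This line is
therefore central. It follows that $\hh=su(n)$ and that $\mm$ is the centre.

Write $\rr=\rr'\oplus\rr''$. Since $\beta$ is definite on $\rr'$, the algebra
$\hh$ is the sum of $\rr''$ and of the trace-orthogonal complement of $\mm$ in
$\rr'$. In particular $\rr=\hh\oplus\mm$ and $[\hh,\mm]\subset\mm$. By the
Clifford relations, $\mm+[\mm,\mm]$ is a subalgebra and a homomorphic image of
$so(k+1)$. It is normalized by both $\hh$ and $\mm$, so it is an ideal of $\rr$.
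Consequently
\begin{equation}\label{ideal}
\rr'=\mathrm{span}\{\gamma_i,\ \gamma_i\gamma_j\ (i<j)\}.
\end{equation}
We now compare this with (\ref{list}).

For $k=1$ we have $\rr'=u(1)$, so $\g=su(1,1|n)$ with $n\neq2$. For $k=2$, and
also for $k=3$ because $\rr'$ is simple, we have $\rr'\cong su(2)$. Then
$\gamma_1,\gamma_2$ generate the quaternions, so $N$ is divisible by four. This
excludes $osp(3|2)$ and leaves $psu(1,1|2)$, either factor of $D(2,1;\alpha)$,
and the factor $sp(1)$ of $osp(4^*|2n)$. For $k\geq4$ we have
$\rr'\cong so(k+1)$. The candidates are $sp(2)$, $su(4)$ and $spin(7)$ for
$k=4,5,6$, and $so(N)$ with $N=k+1$. In the last case there are $N-1$
anticommuting complex structures on $\R^N$. By Hurwitz's theorem this happens
only for $N=1,2,4,8$, so here $N=8$.

For $k\neq3$ we have $\tr\gamma_i\gamma_j\gamma_l=0$. This is clear if two
indices agree, and otherwise it follows by conjugating with a fourth generator.
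So $\hh\cap\rr'$ is the algebra $so(k)$ spanned by the $\gamma_i\gamma_j$, and
$X=Spin(k+1)/Spin(k)=S^k$. For $k=3$ we have $\mm=\rr'$ and $X=SU(2)=S^3$. In all
cases $|p|^2=-\tr p^2/N$, so the metric is round.

Conversely, all these cases occur. For $k\leq3$ one takes the $\gamma_i$ from
the complex or quaternionic structures in $\rr'$. For $k=4,5,6,7$ one takes $k$
of the seven real antisymmetric $8\times8$ Dirac matrices. Then (\ref{ideal}) is
$sp(2)$ acting on $\HH^2$, $su(4)$ on $\C^4$, $spin(7)$ on $\R^8$, and all of
$so(8)$, respectively~\cite{LM}. With $\hh$ as above and $|p|^2=-p^2$, the
conditions (\ref{cliff}) hold for $b=0$ and $m=|A|$. For $OSp(8|2)$ the isotropy
group is $Spin(7)$, acting irreducibly on the supercharges. The negative result
of~\cite{C3} for $N>4$ assumed the standard embedding of $SO(N-1)$, and $N=8$
escapes it by triality.

It remains to find $b$ for $k\geq1$. The condition $bp+pb=0$ makes $b$
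trace-orthogonal to $\mm$, so $b$ lies in the centre of $\hh$. This centre is
nonzero only for $k=2$ and $k=5$. For $k=5$ it is the $u(1)$ of $su(1,1|4)$,
which commutes with $\mm$, so $b=0$. For $k=2$ the matrix
$b=B\gamma_1\gamma_2$ satisfies (\ref{cliff}) for any $B$. This proves the last
column of (\ref{table}).

To find the radii, let $e^i$ be the vielbein of the unit sphere and $c$ the
constant belonging to $\rr'$. For $k=2,4,5,6,7$ the coset part of $L^\rr$ is
$\frac12e^i\gamma_i$, so $\beta(p,L^\rr)=-\frac12Nc\,p_ie^i$ and
\begin{equation}\label{radius}
\rho=\tfrac12N|c| .
\end{equation}
For $k=3$ the coset part is $e^i\gamma_i$ and the radius is twice as large. For
orthonormal $u,v$, the Jacobi identity of $Q_u,Q_u,S_v$ reads
$T(u,v)u=\frac12v$. By (\ref{beta}), $T(u,v)=\sum_i\pi_i(\sigma)/c_i$, where
$\sigma=\frac12(vu^T-uv^T)$ and $\pi_i$ is the orthogonal projection of $so(V)$
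on $\rr_i$. Taking the scalar product of the Jacobi identity with $v$ gives
\begin{equation}\label{sumrule}
\sum_i\frac{f_i}{c_i}=1,\qquad f_i=\frac{\tr\pi_i(\sigma)^2}{\tr\sigma^2}.
\end{equation}

If $\rr$ is simple, averaging (\ref{sumrule}) over a basis of bivectors gives
$c=\dim\rr/\dim so(N)$. This is $\frac12$, $\frac34$ and $1$ for $psu(1,1|2)$,
$F(4)$ and $osp(8|2)$. For $su(1,1|n)$ and $osp(4^*|2n)$, take $v$ orthogonal to
the complex or quaternionic line through $u$. Then $\sigma$ has no component in
$u(1)$ or $sp(1)$, and its projection on $su(n)$ or $sp(n)$ is an average of two
or four mutually orthogonal bivectors of the same norm. Hence $c=\frac12$ for
$su(n)$ and $c=\frac14$ for $sp(n)$. Next take $v=xu$ with $x$ a unit element of
$sp(1)$. Then $f=\frac12$ for $sp(n)$ and $f=2/N$ for $sp(1)$, so $c=-2/N$ for
$sp(1)$. For $D(2,1;\alpha)$ both $f_i$ equal $\frac12$, and $\alpha$ is defined
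by $1/c_1=-2\alpha$, $1/c_2=2(1+\alpha)$, with $\rr'$ the first factor. Inserting
these values in (\ref{radius}) completes the proof of (\ref{table}). As a check,
the entries for $S^2$ with $N=4$ reproduce the radii found in~\cite{Z,C1}.

We turn to gauge fixing, and from now on assume (\ref{cliff}). Write
$g=e^\Theta g_B$, with $g_B$ in the bosonic subgroup. Thus $\Theta$ is the
fermionic coordinate in the Killing spinor frame. The Lagrangian splits as
\begin{equation}\label{split}
\mu(L)=\mu(g_B^{-1}\dot g_B)+q\Big(e^{-\Theta}\frac{d}{dt}e^\Theta\Big),
\qquad q=\mu\circ\Ad_{g_B}^{-1}.
\end{equation}
The covector $q$ collects the Noether charges of the bosonic particle. Put
$E=q(H)$, $E'=q(K)$ and $\Delta=q(D)$, so that $E$ is the Poincar\'e energy. The
group $SL(2,\R)$ preserves $p_+p_--A^2$, and the R-symmetry conjugates $b+p$ into
a matrix $J$. Therefore
\begin{equation}\label{qhat}
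\hat q=\begin{pmatrix}E&\Delta+J\\ \Delta-J&E'\end{pmatrix},\qquad
EE'-\Delta^2=-J^2=B^2+|p|^2 .
\end{equation}
These relations give $\hat q^{\,2}=(E+E')\hat q$, and likewise
$\hat\mu^2=(p_++p_-)\hat\mu$. The two matrices are congruent, so $\hat q$ is
positive semidefinite of rank $N$. Hence
\begin{equation}\label{proj}
P=\hat q/\omega,\qquad\omega=E+E'>0,
\end{equation}
is an orthogonal projector which is smooth on all of phase space.

A linear gauge is a condition $\Theta\in W$, where $W\subset V\oplus V$ is an
$N$-dimensional subspace that may depend on the bosonic variables. Under a
$\kappa$-transformation $\Theta$ changes by $\Ad_{g_B}\epsilon$, up to terms of
third order in the fermions, and $\Ad_{g_B}\epsilon$ ranges over $\ker\hat q$.
The Faddeev--Popov matrix is therefore invertible at a point of phase space
precisely when
\begin{equation}\label{adm}
W\cap\ker\hat q=0 ,
\end{equation}
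and we then call the gauge admissible at that point. In this case the equation
for $\epsilon$ is algebraic and has a unique solution, found by an iteration that
terminates by nilpotency. The gauge condition may then be inserted in the action.
Because $\hat q\geq0$, condition (\ref{adm}) is also equivalent to the
nondegeneracy on $W$ of the fermionic kinetic term
$\Theta\cdot\hat q\,\dot\Theta$.

The Killing gauge is $\Theta=\theta\cdot Q$. Since $H$ commutes with $Q$, we have
exactly $e^{-\Theta}\frac{d}{dt}e^\Theta=\dot\theta\cdot Q+(\theta\cdot\dot\theta)H$.
In a Poincar\'e patch take
$g_B=e^{\tau H}r^{-D}e^{-\pi(H+K)/4}\Lambda$, where $r>0$ and $\Lambda$
represents a point of $X$. Conjugation by the constant factor maps $H$ to
$\frac12(H+K)+D$ and $D$ to $\frac12(K-H)$. With
$\Pi=\dot\tau+\theta\cdot\dot\theta$ we obtain
\begin{equation}
L^H=\tfrac12\Big(r\Pi+\frac{\dot r}{r}\Big),\qquad
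L^K=\tfrac12\Big(r\Pi-\frac{\dot r}{r}\Big),\qquad
L^D=r\Pi,\qquad L^\rr=\Lambda^{-1}\dot\Lambda .
\end{equation}
Every model in (\ref{table}) thus has the Killing gauge action\footnote{The same
$\Pi$ must occur under the root and in the Wess--Zumino term, by invariance under
$\delta\theta=\varepsilon$, $\delta\tau=-\varepsilon\cdot\theta$. In~\cite{KZ} the
fermion bilinear is printed with opposite signs in these two places.}
\begin{equation}\label{killing}
I=-\int dt\left[m\sqrt{r^2\Pi^2-\frac{\dot r^2}{r^2}-\rho^2\dot\Omega_k^2}
+A\,r\Pi+\beta(b,\Lambda^{-1}\dot\Lambda)\right],\qquad\theta\in\R^N ,
\end{equation}
where $\dot\Omega_k^2$ is the squared velocity on the unit sphere. For $S^2$ the
last term is the monopole coupling $\pm B\rho\cos\chi\,\dot\phi$.

The restriction of $\hat q$ to this gauge is $E$ times the identity, so the
gauge is admissible exactly where $E\neq0$. If $B\neq0$, equation (\ref{qhat})
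gives $EE'\geq B^2$, and the gauge is admissible everywhere. If $B=0$, the
$SL(2,\R)$ orbit of any state with $p=0$ contains states with $E=0$. To identify
them, note that in the patch
\begin{equation}
E=r\left[\tfrac12(p_++p_-)+A\right],\qquad
\tfrac12(p_++p_-)\geq\sqrt{m^2+|p|^2}\geq|A| .
\end{equation}
So $E=0$ if and only if $A=-m$, $p=0$ and $p_+=p_-$, that is, $B=0$ and the
particle is at rest. For $A=m$ the corresponding worldlines lie in the
complementary patch. The static solution of~\cite{PST,KZ} is therefore the only
obstruction. On $S^1,S^3,\dots,S^7$ it cannot be avoided by a choice of charges,
since there $B=0$.

One might hope that another constant subspace $W$ does better. We examine this
for $N=4$ and $X=S^2$, on the whole of $AdS_2$. Here $V=\HH$, and $J$ acts by left
multiplication with an imaginary quaternion. For $E\neq0$ we have
\begin{equation}
\ker\hat q=\{(u,v):\ u=-zv\},\qquad z=(\Delta+J)/E\in\HH .
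\end{equation}
For $E=0$ the kernel is $v=0$, which we call $z=\infty$. These subspaces are the
quaternionic lines of the Hopf fibration $S^7\to S^4$, so every nonzero vector
$(u,v)$ lies in exactly one of them.

Every non-real $z$ occurs, for any $B$. Indeed, choose $p$ with
$B^2+|p|^2>0$. A rotation gives $J$ any direction, and $SL(2,\R)$ acts
transitively on positive $2\times2$ matrices of given determinant, so $E>0$ and
$\Delta$ are arbitrary. Real values of $z$ and $z=\infty$ require $J=0$. They
never occur for $B\neq0$. For $B=0$ they all occur, since $SL(2,\R)$ is
transitive on positive semidefinite matrices of rank one.

For $B=0$, therefore, every nonzero vector lies in some kernel, and no constant
gauge is admissible everywhere. For $B\neq0$, a constant $W$ is admissible
everywhere if and only if $u$ and $v$ are linearly dependent over $\R$ for all
$(u,v)\in W$. This says that $W\subset\R^2\otimes V$ consists of tensors of rank
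at most one. The sum of two such tensors has rank two unless they share a factor,
so $W$ lies in a space of the form $\lambda\otimes V$ or $\R^2\otimes v$. As
$\dim W=4$, we get $W=\lambda\otimes V$. These are the $SL(2,\R)$ images of the
Killing gauge, which proves our third result.

For $B=0$ the subspace $W$ must thus be allowed to vary. The gauge
of~\cite{C1} amounts to $W=\Ad_{g_B}\,\mathrm{span}\{Q_u\}$. It satisfies
(\ref{adm}) because $p_+>0$, but it generally produces the quartic terms
mentioned above. We instead let $W$ depend on the charges and impose, in the
first-order action of any model in (\ref{table}),
\begin{equation}\label{gauge}
P(q)\,\Theta=\Theta .
\end{equation}
Now $W$ is the orthogonal complement of $\ker\hat q$, so this gauge is admissible
everywhere. Put $\psi=\sqrt\omega\,\Theta$ and
$\vartheta_B=\mu(g_B^{-1}dg_B)$. Using (\ref{hat}), $\psi\cdot\psi=0$ and
$[\psi,\psi]=0$, we find that (\ref{split}) is the pull-back of the one-form
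\begin{equation}\label{series}
\vartheta=\vartheta_B+\psi\cdot d\psi
-\sum_{j\geq2}\frac{q(\mathrm{ad}_\psi^{\,2j-1}d\psi)}{(2j)!\,\omega^j}.
\end{equation}
The higher terms depend on the bosons only through $q$. We now show that this
allows all of them to be removed. The method is the usual order-by-order
reduction to a normal form, in the spirit of~\cite{Ro}.

Suppose that, up to an exact form,
$\vartheta=\vartheta_B+\psi\cdot d\psi+\Xi+\Xi'$. Here $\Xi$ has degree
$2j\geq4$ in $\psi$ and $d\psi$, $\Xi'$ has higher degree, and both are one-forms
in $q$ and $\psi$ alone, with coefficients smooth for $\omega>0$. We can write
\begin{equation}
\Xi=\zeta_0\cdot d\psi+dq(Y_0),
\end{equation}
where $\zeta_0(q,\psi)\in V\oplus V$ has degree $2j-1$, and $Y_0(q,\psi)$ has
degree $2j$ and takes values in $sl(2,\R)\oplus\rr$. Differentiating
$\psi=P\psi$ gives $(1-P)d\psi=(1-P)\,d\hat q\,\psi/\omega$. With (\ref{hat}) it
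follows that
\begin{equation}\label{zetaY}
\Xi=\zeta\cdot d\psi+dq(Y),\qquad\zeta=P\zeta_0,\qquad
Y=Y_0-\frac{[(1-P)\zeta_0,\psi]}{2\omega}.
\end{equation}
Introduce new variables $g_B'$ and $\psi'$, with the same $\mu$, by
\begin{equation}\label{redef}
g_B=e^{Y}g_B',\qquad\psi=P(q)\left(\psi'-\tfrac12\zeta\right),\qquad
P(q')\psi'=\psi' .
\end{equation}
Here $q'=\mu\circ\Ad_{g_B'}^{-1}$, the functions $Y$ and $\zeta$ are evaluated at
$(q',\psi')$, and $q=q'\circ\Ad_{e^{-Y}}$. This substitution preserves the mass
shell and the condition (\ref{gauge}) exactly. It differs from the identity by
terms of degree at least three in $\psi'$, so it is invertible everywhere.

Since $P(q)-P(q')$ has degree at least $2j$ and $P(q')\zeta=\zeta$, we have
$\psi=\psi'-\frac12\zeta$ up to terms of degree at least $2j+1$. Thus, up to
terms of degree at least $2j+2$,
\begin{align}
\vartheta_B&=\vartheta_B'+q'(e^{-Y}de^Y)\simeq\vartheta_B'-dq'(Y)+d\big(q'(Y)\big),
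\nonumber\\
\psi\cdot d\psi&\simeq\psi'\cdot d\psi'-\zeta\cdot d\psi'
-\tfrac12\,d(\psi'\cdot\zeta),\\
\Xi&\simeq\zeta\cdot d\psi'+dq'(Y).\nonumber
\end{align}
In the sum the terms of degree $2j$ cancel up to an exact form. The neglected
terms are again one-forms in $q'$ and $\psi'$ alone, so the step can be repeated
with $j+1$ in place of $j$.

A term of degree $2j$ contains at least $2j-1$ undifferentiated fermions, while
$\psi$ has only $N$ independent components. The process therefore ends once
$2j-1>N$. For $N=8$ it takes at most three steps. For $N=4$, and in particular for
the brane of~\cite{Z,KZ}, the single substitution (\ref{zetaY}), (\ref{redef})
suffices, with
\begin{equation}
Y_0=0,\qquad
\zeta_0\cdot\xi=-\frac{q([\psi,[\psi,[\psi,\xi]]])}{24\,\omega^2}
\quad\text{for all odd }\xi .
\end{equation}
Dropping primes and a total derivative, we arrive at
\begin{equation}\label{final}
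I=-\int dt\left[\mu(g_B^{-1}\dot g_B)+\psi\cdot\dot\psi\right],\qquad
\hat q\,\psi=(E+E')\,\psi .
\end{equation}
The first term is the first-order action of the bosonic particle. Equation
(\ref{final}) is exact, and it holds for every model in (\ref{table}), for all
allowed charges and on all worldlines, including the static ones. The price is
that both the gauge condition and the redefinition involve the momenta.

The equations of motion of (\ref{final}) are easily solved. Varying $\psi$ gives
$P\dot\psi=0$, and hence $\dot\psi=\dot P\psi$. A variation of the bosons must be
accompanied by $\delta\psi=(\delta P)\psi$. It changes $\psi\cdot\dot\psi$ by
$2(\delta P\,\psi)\cdot(\dot P\psi)$, up to a total derivative, which is bilinear
in $\psi$ and linear in $\dot q$. Local left translations of $g_B$ then show that
$\dot q$ equals a nilpotent matrix times $\dot q$, so $\dot q=0$. The general
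solution is therefore a bosonic solution together with a constant $\psi$ in the
image of $\hat q$.

We can now answer the question of~\cite{KZ} about more general actions on
$AdS_2\times S^2$. For every $n\geq2$ the $OSp(4^*|2n)$ brane has $\rho=1$ and
arbitrary $A$ and $B$. Its bosonic action is thus exactly that of~\cite{Z,KZ},
but it has $8n$ supersymmetries and $4n$ physical fermions. On the other hand,
the relation $m^2=A^2+B^2$ cannot be relaxed in any action (\ref{action}) with
full $\kappa$-symmetry.

Several problems remain open. The $N=8$ branes on $S^4,\dots,S^7$ have the same
supergroups and numbers of physical fields as the multiplets $(k+1,8,7-k)$
of~\cite{KT}, and their radii $\rho=k-3$ are the inverses of the critical scaling
dimensions found there. This suggests that they are locally equivalent to the
mechanics of~\cite{BIKL,KT,KN}, as happens for $N=4$~\cite{BGIK,C1}, but we have
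not constructed the canonical transformation. Equation (\ref{kappa}) also counts
the parameters of a partial $\kappa$-symmetry, of the kind found
in~\cite{C2,C3}, and we have not classified those cases. Finally, it would be
useful to know which of the new cosets arise from probes in supergravity
solutions, and to quantize (\ref{final}).

\begin{thebibliography}{99}
\bibitem{MT} R.R.~Metsaev and A.A.~Tseytlin, Nucl.\ Phys.\ {\bf B533} (1998) 109,
hep-th/9805028.
\bibitem{KRR} R.~Kallosh, J.~Rahmfeld and A.~Rajaraman, JHEP {\bf 9809} (1998) 002,
hep-th/9805217.
\bibitem{K} R.~Kallosh, {\it Superconformal actions in Killing gauge},
hep-th/9807206.
\bibitem{DF} G.~Dall'Agata, D.~Fabbri, C.~Fraser, P.~Fr\'e, P.~Termonia and
M.~Trigiante, Nucl.\ Phys.\ {\bf B542} (1999) 157, hep-th/9807115.
\bibitem{PST} P.~Pasti, D.~Sorokin and M.~Tonin, Phys.\ Lett.\ {\bf B447} (1999)
251, hep-th/9809213.
\bibitem{KZ} M.~Kreuzer and J.-G.~Zhou, Phys.\ Lett.\ {\bf B472} (2000) 309,
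hep-th/9910067.
\bibitem{Z} J.-G.~Zhou, Nucl.\ Phys.\ {\bf B559} (1999) 92, hep-th/9906013.
\bibitem{CDK} P.~Claus, M.~Derix, R.~Kallosh, J.~Kumar, P.K.~Townsend and
A.~Van~Proeyen, Phys.\ Rev.\ Lett.\ {\bf 81} (1998) 4553, hep-th/9804177.
\bibitem{BGIK} S.~Bellucci, A.~Galajinsky, E.~Ivanov and S.~Krivonos, Phys.\ Lett.\
{\bf B555} (2003) 99, hep-th/0212204.
\bibitem{G} A.~Galajinsky, Phys.\ Rev.\ {\bf D78} (2008) 044014, arXiv:0806.1629;
JHEP {\bf 1703} (2017) 054, arXiv:1702.01955.
\bibitem{AGKZ} A.~Anabal\'on, J.~Gomis, K.~Kamimura and J.~Zanelli, JHEP
{\bf 0610} (2006) 068, hep-th/0607124.
\bibitem{C1} D.~Chernyavsky, JHEP {\bf 1709} (2017) 054, arXiv:1707.00437.
\bibitem{C2} D.~Chernyavsky, JHEP {\bf 1804} (2018) 009, arXiv:1803.00343.
\bibitem{C3} D.~Chernyavsky, {\it On $OSp(N|2)$ superconformal mechanics},
arXiv:1810.01626.
\bibitem{GL} A.~Galajinsky and O.~Lechtenfeld, JHEP {\bf 1609} (2016) 114,
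arXiv:1606.05230.
\bibitem{BIKL} S.~Bellucci, E.~Ivanov, S.~Krivonos and O.~Lechtenfeld,
{\it $N=8$ superconformal mechanics}, hep-th/0312322.
\bibitem{KT} S.~Khodaee and F.~Toppan, {\it Critical scaling dimension of
$D$-module representations of $N=4,7,8$ superconformal algebras and constraints
on superconformal mechanics}, arXiv:1208.3612.
\bibitem{KN} S.~Krivonos and A.~Nersessian, {\it $N=8$ superconformal mechanics:
direct construction}, arXiv:2411.18345.
\bibitem{Kac} V.G.~Kac, Adv.\ Math.\ {\bf 26} (1977) 8.
\bibitem{VP} A.~Van~Proeyen, {\it Tools for supersymmetry}, hep-th/9910030.
\bibitem{McA} I.N.~McArthur, {\it Kappa-symmetry of Green--Schwarz actions in coset
superspaces}, hep-th/9908045.
\bibitem{LM} H.B.~Lawson and M.-L.~Michelsohn, {\it Spin Geometry}, Princeton
University Press (1989), Chapter~I.
\bibitem{Ro} M.~Rothstein, {\it The structure of supersymplectic supermanifolds},
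Lect.\ Notes Phys.\ {\bf 375} (1991) 331.
\end{thebibliography}

\end{document}
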